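\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\title[Galois obstructions in the abelianization]
{Galois obstructions in the abelianization of the symplectic derivation Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
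\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{abstract}
We decide, in all degrees and for every genus other than $2$ and $3$, whether the Galois obstructions in the Johnson cokernel survive in the abelianization of the symplectic derivation Lie algebra. In genus at least $4$, each of them is a sum of brackets with elements of degree one. In particular they give no classes in the top cohomology of $\Out F_n$. In genus one, every generator $\sigma_{2k+1}$ survives. It is detected by an explicit linear form built from the Enomoto-Satoh trace map and an Alexander polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{M}_{g,1}$ be the mapping class group of a compact oriented surface $\Sigma_{g,1}$ of genus $g\geq 1$ with one boundary component. Put $H=H_1(\Sigma_{g,1};\Q)$, write $u\cdot v$ for the intersection number, and fix a symplectic basis $x_1,y_1,\ldots,x_g,y_g$. Let $\cL$ be the free Lie algebra on $H$ and let $\omega_0=\sum_i[x_i,y_i]$. The derivations of $\cL$ of positive degree which annihilate $\omega_0$ form a graded Lie algebra
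\[\h_{g,1}=\bigoplus_{k\geq 1}\h_{g,1}(k).\]
It is the target of the Johnson homomorphism $\tau_{g,1}$ \cite{morita93}. Hain \cite{haint} proved that, for $g\geq 3$, the rational image of $\tau_{g,1}$ is the Lie subalgebra generated by $\h_{g,1}(1)=\wedge^3H$.

Two parts of the cokernel of $\tau_{g,1}$ have a meaning outside the theory of surfaces.

The first comes from the abelianization $H_1(\h_{g,1})$, which in degrees at least $2$ is a quotient of the cokernel by Hain's theorem. Kontsevich \cite{kontsevich} (see also \cite[Section 2]{mssa}) proved that
\begin{equation}\label{eq:kon}
\lim_{g\to\infty}H_1(\h_{g,1})^{\Sp}_{2n-2}\cong H^{2n-3}(\Out F_n;\Q),
\end{equation}
where the subscript is the degree. The number $2n-3$ is the virtual cohomological dimension of $\Out F_n$. Pieces of the abelianization were found by Morita \cite{morita93}, using his trace maps, and by Conant, Kassabov and Vogtmann \cite{ckv}.

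The second comes from the absolute Galois group of $\Q$. By work of Nakamura \cite{nakamura}, Matsumoto \cite{matsumoto}, Takao \cite{takao} and Brown \cite{brown}, the $\Sp$-invariant part of the cokernel contains a free Lie algebra on generators $\sigma_3,\sigma_5,\ldots$, where $\sigma_{2k+1}$ has degree $4k+2$; see Hain's survey \cite{hain}. Its elements are the \emph{Galois obstructions}. Morita, Sakasai and Suzuki \cite{mss} have recently written down $\sigma_3$ for all $g\geq 2$. Their paper closes with questions on both the Galois obstructions and the abelianization.

The present paper concerns the relation between these two parts:
\begin{center}
\emph{Do the Galois obstructions survive in $H_1(\h_{g,1})$?}
\end{center}
If they did so stably, then \eqref{eq:kon} would give classes of arithmetic origin in $H^{4k+1}(\Out F_{2k+2};\Q)$. Morita's proposal to describe them by brackets of his trace components points the other way. We refer to \cite{morita06,mss4} for the background of this question.

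For $k=1,2$ the group $H^{4k+1}(\Out F_{2k+2};\Q)$ is zero by computations of Hatcher-Vogtmann \cite{hv} and Ohashi \cite{ohashi}. Such computations currently reach $\Out F_8$ \cite{gvw}. The top cohomology of $\Out F_n$ does not vanish in general, since $H^{11}(\Out F_7;\Q)\cong\Q$ by Bartholdi \cite{b}; see also \cite{mssa}. Moreover, \eqref{eq:kon} and the description of the Johnson image by Naef and Willwacher \cite{NW} apply only when the genus is large compared with the degree.

We answer the question in all degrees at once. The answer is negative for every $g\geq 4$ and positive for $g=1$. The cases $g=2,3$ are left open. We also fall short of the method, asked for in \cite{mss}, of detecting the Galois obstructions on a closed surface. Our contribution to that problem is to exclude the simplest kind of method.

\section{Statement of the main results}\label{sec:results}

We first fix the meaning of the Galois obstructions. Let $\ell$ be a prime. Whenever the Galois group is involved, we extend scalars to $\Q_\ell$ without changing the notation.

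Let $\p$ be the Malcev Lie algebra of $\pi_1(\Sigma_{g,1})$, with base point on the boundary loop $\partial$. We consider two proalgebraic groups
\[\overline G\subset\widehat G\subset\Aut\p.\]
The group $\overline G$ is the Zariski closure of the image of $\mathcal{M}_{g,1}$. The group $\widehat G$ is the Zariski closure of the image of the arithmetic fundamental group of the moduli stack, over $\Q$, of curves of genus $g$ with a nonzero tangent vector. The lower central series of $\p$ filters their Lie algebras. The positive parts of the associated graded Lie algebras are the \emph{geometric} and the \emph{arithmetic} Johnson images
\[\m_{g,1}\subset\widehat\m_{g,1}\subset\h_{g,1}.\]
For $g\geq3$, the first is the image of $\tau_{g,1}$. The quotient $\widehat\m_{g,1}/\m_{g,1}$ is the free Lie algebra on $\sigma_3,\sigma_5,\ldots$ mentioned above (see \cite{hain}, and \cite{hma} for $g=1$).

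\begin{thm}\label{th:main}
Let $g\geq4$. Then for every $k\geq2$ we have
\[\widehat\m_{g,1}(k)\subset[\h_{g,1}(1),\h_{g,1}(k-1)].\]
In particular, every Galois obstruction vanishes in $H_1(\h_{g,1})$.
\end{thm}

Let $\h_{g,*}$ and $\h_g$ be the quotients of $\h_{g,1}$ which correspond to a pointed and to a closed surface.

\begin{cor}\label{cor:main}
$\mathrm{(i)}$ For all $g\geq1$ and $k\geq1$, the class in $H^{4k+1}(\Out F_{2k+2};\Q_\ell)$ which \eqref{eq:kon} associates with $\sigma_{2k+1}$ is zero.

\noindent
$\mathrm{(ii)}$ Let $g\geq4$, and let $\h$ be any one of $\h_{g,1}$, $\h_{g,*}$ and $\h_g$. Every linear form on $\h$ which is invariant under the adjoint action of the Johnson image vanishes on all Galois obstructions.
\end{cor}

Thus no map of the same kind as Morita's trace, with a target on which the Johnson image acts trivially, can detect a Galois obstruction when $g\geq4$. In genus one the opposite holds.

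\begin{thm}\label{th:one}
For every odd integer $w\geq3$ there is an explicit $\Sp$-invariant linear form
\[c_w\colon\h_{1,1}(2w)\longrightarrow\Q\]
which vanishes on all brackets and on $\m_{1,1}(2w)$, and which satisfies $c_w(\sigma_w)\neq0$. Hence every representative of every generator $\sigma_w$ is nonzero in $H_1(\h_{1,1})$.
\end{thm}

The form $c_w$ is defined in \eqref{eq:cw}. It factors through the Enomoto-Satoh trace map \cite{es}.

We now outline the proofs. In $\S$\ref{sec:twists} we show, by a calculation with trees, that any derivation commuting with a chain of $g-1$ separating twists is a sum of brackets with $\h_{g,1}(1)$. In $\S$\ref{sec:high} we show that each Galois obstruction has a representative of this kind. The idea of studying the Galois action at a degenerate curve is that of Nakamura \cite{nakamura} and Ihara-Nakamura \cite{in}. In $\S$\ref{sec:one} we construct $c_w$, and we evaluate it on $\sigma_w$ by a theorem of Alekseev and Torossian \cite{at}.

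\section{Derivations commuting with separating twists}\label{sec:twists}

In this section we write $\h$ for $\h_{g,1}$. The coefficients may be any field of characteristic zero.

We use the standard description of $\h$ by trees \cite{kontsevich,levine}. The space $\h(k)$ is spanned by trivalent trees with $k+2$ leaves labelled by $H$, subject to multilinearity, antisymmetry and the Jacobi identity. For $\alpha,\beta\in\cL$, let $\langle\alpha,\beta\rangle$ be the tree obtained by joining the roots of $\alpha$ and $\beta$. This pairing is symmetric, and
\[\langle[\alpha,\beta],\gamma\rangle=\langle\alpha,[\beta,\gamma]\rangle.\]
If a tree $X$ has labels $h_1,\ldots,h_{k+2}$, then rooting it at the $i$-th leaf gives an expression $X=\langle h_i,X_i\rangle$. The tree acts on $H$ by
\begin{equation}\label{eq:act}
X(h)=\sum_i(h_i\cdot h)\,X_i .
\end{equation}
For $D\in\h$ we have
\begin{equation}\label{eq:br}
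[D,\langle\alpha,\beta\rangle]=\langle D\alpha,\beta\rangle+\langle\alpha,D\beta\rangle.
\end{equation}

For a nonzero symplectic subspace $U\subset H$, let $\omega_U\in\cL(2)$ be its symplectic element and let $\cL(U)\subset\cL$ be the Lie subalgebra generated by $U$. We write $\cL\langle\omega_U,W\rangle$ for the Lie subalgebra generated by $\omega_U$ and a subspace $W\subset U^\perp$. Define $t_U\in\h(2)$ by
\[t_U(u)=[\omega_U,u]\quad(u\in U),\qquad t_U(v)=0\quad(v\in U^\perp).\]
Up to sign, $t_U$ is the Johnson image of the Dehn twist along a curve bounding a subsurface with homology $U$ \cite{morita89}. Finally, put
\[H_i=\Q x_i\oplus\Q y_i,\qquad U_i=H_1\oplus\cdots\oplus H_i.\]
The goal of this section is the following statement.

\begin{prop}\label{prop:cent}
Let $g\geq4$ and $k\geq2$. If $D\in\h(k)$ commutes with $t_{U_1},\ldots,t_{U_{g-1}}$, then $D\in[\h(1),\h(k-1)]$.
\end{prop}

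We need three lemmas.

\begin{lem}\label{lem:ker}
For any subspace $W\subset U^\perp$, the kernel of $t_U$ on $\cL(U\oplus W)$ is $\cL\langle\omega_U,W\rangle$.
\end{lem}

\begin{proof}
Write $\omega=\omega_U$, and choose a symplectic basis of $U$ beginning with $x,y$. Call a word in this basis \emph{reduced} if it is nonempty and neither begins nor ends with $xy$. Every word can be written in exactly one way as $(xy)^i$ or as $(xy)^i\,r\,(xy)^j$ with $r$ reduced. For a lexicographic order in which $x$ is the largest letter, the leading word of $\omega$ is $xy$. Hence the elements $\omega^i$ and $\omega^ir\omega^j$ form a basis of the tensor algebra $T(U)$.

It follows that $T(U)$ is the direct sum of $\Q[\omega]$ and of copies $\Q[\omega]\,r\,\Q[\omega]$ of a polynomial ring in two variables. The operator $\ad\omega$ is zero on the first summand. On each of the others it is multiplication by the difference of the two variables.

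Now decompose
\[T(U\oplus W)=\bigoplus_{m\geq0}T(U)\otimes\bigl(W\otimes T(U)\bigr)^{\otimes m}.\]
Here $t_U$ acts as the sum of the operators $\ad\omega$ on the $m+1$ factors $T(U)$. Choose one of the above summands in each of these factors, and a basis vector in each factor $W$. The resulting subspace is a polynomial ring, on which $t_U$ is multiplication by a linear form. This form is nonzero unless all the chosen summands are $\Q[\omega]$.

Therefore the kernel of $t_U$ on $T(U\oplus W)$ is the associative subalgebra generated by $\omega$ and $W$. By the Poincar\'e-Birkhoff-Witt theorem, this subalgebra meets $\cL(U\oplus W)$ in $\cL\langle\omega,W\rangle$.
\end{proof}

\begin{lem}\label{lem:inside}
Suppose that $\dim U\geq4$. If $\alpha\in\cL\langle\omega_U,U^\perp\rangle$ has degree $k\geq2$, then $\langle\omega_U,\alpha\rangle\in[\h(1),\h(k-1)]$.
\end{lem}

\begin{proof}
Let $p_1,q_1,\ldots,p_s,q_s$ be a symplectic basis of $U$, so that $s\geq2$. Given $i$, choose $j\neq i$ and put $Y=\langle[p_i,q_i],p_j\rangle\in\h(1)$. By \eqref{eq:act}, we have $Y(q_j)=[p_i,q_i]$ and $Y(U^\perp)=0$. Since $Y$ annihilates $\omega_0$ and $U^\perp$, it annihilates $\omega_U$. Thus $Y\alpha=0$, and \eqref{eq:br} gives
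\[[Y,\langle q_j,\alpha\rangle]=\langle[p_i,q_i],\alpha\rangle.\]
The lemma follows by summing over $i$.
\end{proof}

\begin{lem}\label{lem:outside}
Suppose that $\dim U^\perp\geq4$. If $\alpha\in\cL(U)$ has degree $k\geq2$, then $\langle\omega_U,\alpha\rangle\in[\h(1),\h(k-1)]$.
\end{lem}

\begin{proof}
Let $p,q,p',q'$ be part of a symplectic basis of $U^\perp$, and put
\[Y=\langle\omega_U,p\rangle,\qquad Y'=\langle[p,q],p'\rangle.\]
By \eqref{eq:act}, we have $Y(q)=\omega_U$ and $Y(u)=[u,p]$ for $u\in U$. Hence $Y\alpha=[\alpha,p]$, and
\[[Y,\langle q,\alpha\rangle]=\langle\omega_U,\alpha\rangle+\langle q,[\alpha,p]\rangle
=\langle\omega_U,\alpha\rangle+\langle[p,q],\alpha\rangle.\]
On the other hand, $Y'(q')=[p,q]$ and $Y'(U)=0$, so that
\[[Y',\langle q',\alpha\rangle]=\langle[p,q],\alpha\rangle.\]
The difference of these two brackets is $\langle\omega_U,\alpha\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:cent}$]
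The space $\h(k)$ is multigraded by the numbers of leaves in $H_1,\ldots,H_g$. Write
\[D=\sum_{i=1}^g\sum_{m\geq1}D_{i,m},\]
where $D_{i,m}$ is a combination of trees with all labels in $U_i$ and with exactly $m$ labels in $H_i$.

Let $i\geq2$ and $t=t_{U_{i-1}}$. By \eqref{eq:br}, the bracket with $t$ preserves the numbers of leaves in $H_i,\ldots,H_g$. Hence $[t,D_{i,m}]=0$. For $h\in H_i$ we have $t(h)=0$, and so $t(D_{i,m}(h))=0$. Lemma \ref{lem:ker} now shows that
\[D_{i,m}(h)\in\cL\langle\omega_{U_{i-1}},H_i\rangle\qquad(h\in H_i).\]
By \eqref{eq:act} we have Euler's identity
\[m\,D_{i,m}=\langle x_i,D_{i,m}(y_i)\rangle-\langle y_i,D_{i,m}(x_i)\rangle.\]
Thus $D_{i,m}$ is a combination of trees each of whose leaves is labelled by $x_i$, by $y_i$ or by $\omega_{U_{i-1}}$. Together with the terms $D_{1,m}$, this leaves three kinds of trees to consider.

\smallskip
\noindent
(a) \emph{All labels lie in one $H_i$.} Some two leaves are adjacent to the same vertex. So the tree is a multiple of $\langle\omega_{H_i},\alpha\rangle$ with $\alpha\in\cL(H_i)$. Lemma \ref{lem:outside} applies with $U=H_i$.

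\smallskip
\noindent
(b) \emph{We have $i\geq3$, and some leaf is labelled by $\omega_{U_{i-1}}$.} Then the tree is $\langle\omega_{U_{i-1}},\alpha\rangle$ with $\alpha\in\cL\langle\omega_{U_{i-1}},H_i\rangle$. Lemma \ref{lem:inside} applies with $U=U_{i-1}$.

\smallskip
\noindent
(c) \emph{We have $i=2$, and some leaf is labelled by $\omega_{U_1}$.} At every such leaf, substitute $\omega_{U_1}=\omega_{U_2}-\omega_{H_2}$ and expand. We obtain trees of kind (a), and trees $\langle\omega_{U_2},\alpha\rangle$ with $\alpha\in\cL(U_2)$. Since $g\geq4$, Lemma \ref{lem:outside} applies to the latter with $U=U_2$.

\smallskip
In all three cases the tree belongs to $[\h(1),\h(k-1)]$. This completes the proof.
\end{proof}

\section{Galois obstructions in genus at least four}\label{sec:high}

Choose disjoint separating curves $d_1,\ldots,d_{g-1}$ on $\Sigma_{g,1}$ such that $d_i$ bounds a subsurface with homology $U_i$ which does not contain the boundary. Let $N_i$ be the logarithm of the action on $\p$ of the Dehn twist along $d_i$.

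These curves are the vanishing cycles of a degeneration to a chain of $g$ elliptic curves, which we may take to be defined over $\Q$. A tangential base point at this chain gives a homomorphism $\rho\colon\mathrm{Gal}(\overline\Q/\Q)\to\widehat G$. We use its following standard properties \cite{in,nakamura}, in which $\chi$ is the $\ell$-adic cyclotomic character.
\begin{itemize}
\item[(1)] The image of $\rho$ normalizes $\overline G$. Together with $\overline G$, it generates a Zariski dense subgroup of $\widehat G$.
\item[(2)] The element $\rho(s)$ preserves each $H_i$ and acts on it with determinant $\chi(s)$. It multiplies $\log\partial$ by $\chi(s)$.
\item[(3)] We have $\rho(s)N_i\rho(s)^{-1}=\chi(s)N_i$ for all $i$.
\end{itemize}
The last property is the usual action of the Galois group on the inertia along a divisor with normal crossings.

The next proposition converts these properties into a statement about the graded Lie algebra. It holds for every $g\geq1$.

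\begin{prop}\label{prop:rep}
There is an isomorphism of $\p$ with the completion of $\cL$ under which $\log\partial=\pm\omega_0$ and the Lie algebras of $\overline G$ and $\widehat G$ are graded. Moreover, every element of $\widehat\m_{g,1}(k)$ is the sum of an element of $\m_{g,1}(k)$ and an element commuting with $t_{U_1},\ldots,t_{U_{g-1}}$.
\end{prop}

\begin{proof}
The group $\widehat G$ maps to the group $\mathrm{GSp}(H)$ of symplectic similitudes, with prounipotent kernel. Let $\nu\colon\widehat G\to\mathbb G_m$ be the similitude character, and consider the closed subgroup
\[Z=\{\phi\in\widehat G\mid\phi N_i\phi^{-1}=\nu(\phi)N_i\ \text{for all }i\}.\]
By (2) and (3), it contains the image of $\rho$. Hence $\widehat G=\overline G\,Z$ by (1).

The group $Z$ also contains all Dehn twists along curves disjoint from the $d_i$. So its image in $\mathrm{GSp}(H)$ contains $\prod_i\mathrm{SL}(H_i)$. Since $\chi$ has infinite image, it follows from (2) that this image contains the scalar matrices. An extension of $\mathbb G_m$ by a prounipotent group splits. Therefore there is a homomorphism $\lambda\colon\mathbb G_m\to Z$ such that $\lambda(s)$ acts on $H$ as multiplication by $s$.

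The eigenspaces of $\lambda$ split the lower central series of $\p$, and thereby identify $\p$ with the completion of $\cL$. The element $\log\partial$ is an eigenvector, so it equals its leading term $\pm\omega_0$. We have $\lambda(s)N_i\lambda(s)^{-1}=s^2N_i$. So $N_i$ is homogeneous of degree $2$, and it equals its leading term $\pm t_{U_i}$.

The Lie algebras of $\overline G$, $\widehat G$ and $Z$ are stable under $\lambda$, and hence are graded. Let $\mathfrak z$ be the Lie algebra of $Z$. From $\widehat G=\overline G\,Z$ we obtain
\[\widehat\m_{g,1}(k)=\m_{g,1}(k)+\mathfrak z(k)\qquad(k\geq1).\]
If $D\in\mathfrak z(k)$, then $[D,N_i]$ is a multiple of $N_i$ and has degree $k+2$. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:main}$]
By Hain's theorem \cite{haint}, $\m_{g,1}(k)=[\h_{g,1}(1),\m_{g,1}(k-1)]$. The theorem therefore follows from Propositions \ref{prop:rep} and \ref{prop:cent}.
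\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:main}$]
For $g\geq4$, part (i) is immediate from Theorem \ref{th:main}. Let $g\leq3$, and regard $\h_{g,1}$ as a subalgebra of $\h_{4,1}$. An embedding $\Sigma_{g,1}\subset\Sigma_{4,1}$ shows that $\m_{g,1}\subset\m_{4,1}$. For $i\geq g$, the derivation $t_{U_i}$ acts on $\cL(U_g)$ as an inner derivation. By \eqref{eq:br} and the invariance of $\langle\ ,\ \rangle$, it then commutes with $\h_{g,1}$. Hence, by Propositions \ref{prop:rep} and \ref{prop:cent}, the image of $\widehat\m_{g,1}(j)$ in $H_1(\h_{4,1})$ is zero for all $j\geq2$. This proves (i).

For (ii), pull the linear form back to $\h_{g,1}$. Since $\h_{g,1}(1)$ lies in the Johnson image, the form vanishes on $[\h_{g,1}(1),\h_{g,1}]$. Now apply Theorem \ref{th:main}.
\end{proof}

\section{An Alexander polynomial and the case of genus one}\label{sec:one}

In this section $g=1$. We write $x,y$ for the symplectic basis, so that $\omega_0=[x,y]$. Let $T$ be the tensor algebra on $H$. Put $|T|=T/[T,T]$, and denote the class of $\alpha\in T$ in $|T|$ by $|\alpha|$. Hats denote completions with respect to the degree.

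We first construct invariant linear forms on $|T|$. Let $\cL'=[\cL,\cL]$ and $\cL''=[\cL',\cL']$. Under the adjoint action, $\cL'/\cL''$ is the free module over the symmetric algebra $S(H)$ generated by $\omega_0$. So each $\gamma\in\cL$ can be written uniquely as
\[\gamma\equiv a+F_\gamma\,\omega_0\pmod{\cL''},\qquad a\in H,\quad F_\gamma\in S(H).\]
Let $e_a\colon S(H)\to\Q[t]$ be the algebra homomorphism with $e_a(h)=(a\cdot h)\,t$ for $h\in H$. We define
\[\Delta_\gamma(t)=1-t\,e_a(F_\gamma),\qquad\log\Delta_\gamma(t)=\sum_{w\geq1}P_w(\gamma)\,t^w.\]
The polynomial $\Delta_\gamma$ is the analogue, for Lie algebras, of the Alexander polynomial of a group with two generators and one relator.

The coefficient of $t^j$ in $\Delta_\gamma$, for $j\geq1$, is linear in the component of $\gamma$ of degree $j+1$ and has degree $j-1$ in $a$. Hence $P_w$ is a homogeneous polynomial function of degree $w$ on $\cL$, and each of its terms involves $2w$ letters of $H$. It is clearly $\Sp$-invariant. Since $\Delta_{\omega_0}=1-t$, we have
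\begin{equation}\label{eq:Pomega}
P_w(\omega_0)=-1/w.
\end{equation}

\begin{lem}\label{lem:inv}
For $w\geq2$, the function $P_w$ is invariant under $\h_{1,1}$ and under all inner derivations of $\cL$.
\end{lem}

\begin{proof}
None of these derivations changes the linear part $a$ of $\gamma$. So a derivation $\delta$ changes $\Delta_\gamma$, to first order, by $-t\,e_a(F_{\delta\gamma})$.

Let $D\in\h_{1,1}$. We have $D\omega_0=0$ and $D(H)\subset\cL'$, so that $D(\cL')\subset\cL''$. Hence $F_{D\gamma}=F_{Da}$. The equation $[Dx,y]+[x,Dy]=0$ gives $yF_{Dx}=xF_{Dy}$ in $S(H)$. Therefore $F_{Dx}=xG$ and $F_{Dy}=yG$ for some $G\in S(H)$, and so $F_{Da}=aG$. Since $e_a(a)=0$, the polynomial $\Delta_\gamma$ is invariant under $D$.

Next let $\beta\in\cL$ have linear part $b$. Then
\[F_{[\beta,\gamma]}=b\cdot a+bF_\gamma-aF_\beta,\]
where the first term is the intersection number. Applying $e_a$, we obtain
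\[e_a(F_{[\beta,\gamma]})=(b\cdot a)\bigl(1-t\,e_a(F_\gamma)\bigr)=(b\cdot a)\,\Delta_\gamma.\]
Thus $\ad\beta$ changes $\log\Delta_\gamma$ by $-(b\cdot a)\,t$, which affects only $P_1$.
\end{proof}

By the Poincar\'e-Birkhoff-Witt theorem, $T$ is the direct sum over $i\geq0$ of the subspaces $S^i\cL$ spanned by the powers $\gamma^i$ with $\gamma\in\cL$. Every derivation of $\cL$ preserves these subspaces. There is a unique linear form $\ell_w$ on $T$ with
\[\ell_w(\gamma^w)=P_w(\gamma),\qquad\ell_w(\gamma^i)=0\quad(i\neq w)\]
for all $\gamma\in\cL$. It is supported in degree $2w$, so it extends to $\widehat T$.

Let $w\geq2$. By Lemma \ref{lem:inv}, $\ell_w$ vanishes on $[\cL,T]=[T,T]$ and on $D(T)$ for every $D\in\h_{1,1}$. Thus it is a linear form on $|\widehat T|$ which is invariant under $\widehat\h_{1,1}$ and $\Sp$.

Next we recall the trace. The augmentation ideal of $\widehat T$ is a free left $\widehat T$-module of rank $2$. Let $\mathbf e$ be a basis of it, written as a column. For $D\in\widehat\h_{1,1}$, write $D\mathbf e=A\mathbf e$ with a $2\times2$ matrix $A$ over $\widehat T$, and put
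\[\dv_{\mathbf e}D=|\tr A|.\]
For the basis $(x,y)$ this is the Enomoto-Satoh trace map, up to sign. We define
\begin{equation}\label{eq:cw}
c_w(D)=\ell_w(\dv_{\mathbf e}D).
\end{equation}

\begin{lem}\label{lem:char}
Let $w\geq2$. The linear form $c_w$ does not depend on $\mathbf e$. It is $\Sp$-invariant, is supported in degree $2w$, and vanishes on all brackets and on $\m_{1,1}$.
\end{lem}

\begin{proof}
Any other basis is $\mathbf e'=M\mathbf e$ with $M=M_0\exp N$, where $M_0$ is constant and $N$ has no constant term. Then
\[\dv_{\mathbf e'}D-\dv_{\mathbf e}D=|\tr(D(M)M^{-1})|=D\,|\tr N|,\]
and $\ell_w$ vanishes on this element. The basis $(x,y)$ now shows that $c_w$ is $\Sp$-invariant and is supported in degree $2w$.

If $D\mathbf e=A\mathbf e$ and $D'\mathbf e=A'\mathbf e$, then
\[[D,D']\mathbf e=\bigl(D(A')-D'(A)+A'A-AA'\bigr)\mathbf e.\]
Hence $\dv_{\mathbf e}[D,D']=D\dv_{\mathbf e}D'-D'\dv_{\mathbf e}D$, and $c_w([D,D'])=0$.

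Consequently $c_w$ integrates to a homomorphism $\Sp\ltimes\exp\widehat\h_{1,1}\to\mathbb G_a$. By Proposition \ref{prop:rep}, we may regard $\overline G$ as a subgroup of its source. The group $\mathcal M_{1,1}$ is the braid group on three strands, and the boundary twist spans $H_1(\mathcal M_{1,1};\Q)$. This twist is $\exp(\pm\ad\omega_0)$, and $\ad\omega_0$ has degree $2\neq2w$. So the homomorphism vanishes on $\mathcal M_{1,1}$, and hence on $\overline G$. Therefore $c_w$ vanishes on $\m_{1,1}$.
\end{proof}

To evaluate $c_w$ on $\sigma_w$, we use two known results. Let $w\geq3$ be odd.

The first describes the Galois action for the Tate curve \cite{nakamura99,enriquez,hma}. Cutting the torus along its vanishing cycle leaves a pair of pants, on which the Galois group acts as it does on $\mathbb P^1\setminus\{0,1,\infty\}$. In terms of Lie algebras, this reads as follows. There are free generators $z_1$ and $\log B$ of $\p$ such that
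\begin{equation}\label{eq:pants}
z_1+z_2=\log\partial,\qquad\text{where }z_2=-Bz_1B^{-1}.
\end{equation}
Moreover, $\sigma_w$ is represented in the Lie algebra of $\widehat G$ by the derivation $u$ with
\begin{equation}\label{eq:u}
u(z_i)=[u_i,z_i]\quad(i=1,2),\qquad u(B)=u_2B-Bu_1.
\end{equation}
Here $u_i=\psi(-z_1-z_2,z_i)$, and $\psi$ is the Lie polynomial of degree $w$ which corresponds to $\sigma_w$ in the Grothendieck-Teichm\"uller Lie algebra. The overall sign of $u$ depends on conventions and plays no role.

The second is due to Alekseev and Torossian \cite[Section 4]{at}. Write $u_i=u_{i1}z_1+u_{i2}z_2$ in the free associative algebra on $z_1,z_2$. Then
\begin{equation}\label{eq:at}
|z_1u_{11}+z_2u_{22}|=C\,|z_1^w+z_2^w-(z_1+z_2)^w|
\end{equation}
for a constant $C\neq0$.

The calculation below is the divergence formula behind the elliptic Kashiwara-Vergne problem of Alekseev, Kawazumi, Kuno and Naef \cite{akkn}. We include it in the form that we need.

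\begin{proof}[Proof of Theorem $\ref{th:one}$]
Identify $\p$ with $\widehat\cL$ as in Proposition \ref{prop:rep}, so that $u\in\widehat\h_{1,1}$. We compute the trace of $u$ in the basis $\mathbf e=(z_1,\,B-1)$.

By \eqref{eq:pants} we have $z_2B=-Bz_1$, that is, $z_2=-Bz_1-z_2(B-1)$. Hence
\[u_i=(u_{i1}-u_{i2}B)\,z_1-u_{i2}z_2\,(B-1).\]
By \eqref{eq:u} we have
\[u(z_1)=u_1z_1-z_1u_1,\qquad u(B-1)=u_2(B-1)+u_2-Bu_1.\]
So the two diagonal entries of the matrix of $u$ are
\[u_1-z_1(u_{11}-u_{12}B)\qquad\text{and}\qquad u_2-u_{22}z_2+Bu_{12}z_2.\]
Each $u_i$ is a sum of brackets, so that $|u_i|=0$. Also
\[|z_1u_{12}B|+|Bu_{12}z_2|=|u_{12}(Bz_1+z_2B)|=0.\]
It follows that $\dv_{\mathbf e}u=-|z_1u_{11}+z_2u_{22}|$.

Since $z_2$ is conjugate to $-z_1$ and $w$ is odd, we have $|z_1^w+z_2^w|=0$. Thus \eqref{eq:at} gives
\[\dv_{\mathbf e}u=\pm C\,|\omega_0^w|,\]
and \eqref{eq:Pomega} gives $c_w(u)=\mp C/w\neq0$.

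The component of $u$ of degree $2w$ belongs to $\widehat\m_{1,1}(2w)$ and represents $\sigma_w$. The form $c_w$ takes the same value on this component as on $u$. Any other representative of a generator of degree $2w$ differs from it by a nonzero scalar, an element of $\m_{1,1}$ and a sum of brackets. Together with Lemma \ref{lem:char}, this completes the proof.
\end{proof}

\begin{remark}\label{rem:g-1}
The form $\ell_w$ has no analogue in higher genus. For any $g$, put $Y_i=\langle\omega_0,x_i\rangle\in\h_{g,1}(1)$. Then $Y_i(y_i)=\omega_0-[x_i,y_i]$, and hence
\[\sum_{i=1}^gY_i\,|y_i\,\omega_0^{w-1}|=(g-1)\,|\omega_0^w|.\]
So for $g\geq2$, every $\h_{g,1}$-invariant linear form on $|T|$ vanishes on $|\omega_0^w|$.
\end{remark}

\section{Questions}

The hypothesis $g\geq4$ enters the proof of Proposition \ref{prop:cent} in full only in case (c). For $g=3$, the proof shows that each Galois obstruction is congruent, modulo brackets with $\h_{3,1}(1)$, to an element $\langle\omega_{U_2},\alpha\rangle$ with $\alpha\in\cL(U_2)$. We do not know whether such an element is a sum of brackets.

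\begin{question}
Does any Galois obstruction survive in $H_1(\h_{g,1})$, or in $H_1(\h_g)$, for $g=2$ or $g=3$?
\end{question}

A positive answer for $\h_3$ would give a linear form separating arithmetic from geometric elements on a closed surface, as asked for in \cite{mss}. By Corollary \ref{cor:main}, no such form can be invariant when $g\geq4$.

Theorem \ref{th:main} writes $\sigma_{2k+1}$ in terms of elements whose degree is smaller by one. It does not say how far this process can be continued. The next question is a version of Morita's proposal \cite{morita06}.

\begin{question}
Let $g\geq4$. Can $\sigma_{2k+1}$ be chosen in the Lie subalgebra generated by $\h_{g,1}(1)$ and the components $S^{2j+1}H\subset\h_{g,1}(2j+1)$ detected by Morita's trace maps?
\end{question}

Finally, the forms $c_w$ detect the generators of the Galois Lie algebra in genus one, but they vanish on its commutators.

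\begin{question}
Does the projection of $\widehat\m_{1,1}$ onto the free Lie algebra on $\sigma_3,\sigma_5,\ldots$ extend to a homomorphism defined on all of $\h_{1,1}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{akkn}
A.~Alekseev, N.~Kawazumi, Y.~Kuno, F.~Naef,
\textit{The Goldman-Turaev Lie bialgebra and the Kashiwara-Vergne problem in higher genera},
arXiv:1804.09566.

\bibitem{at}
A.~Alekseev, C.~Torossian,
\textit{The Kashiwara-Vergne conjecture and Drinfeld's associators},
Ann.\ of Math.\ 175 (2012), 415--463.

\bibitem{b}
L.~Bartholdi,
\textit{The rational homology of the outer automorphism group of $F_7$},
New York J.\ Math.\ 22 (2016), 191--197.

\bibitem{brown}
F.~Brown,
\textit{Mixed Tate motives over $\mathbb Z$},
Ann.\ of Math.\ 175 (2012), 949--976.

\bibitem{ckv}
J.~Conant, M.~Kassabov, K.~Vogtmann,
\textit{Hairy graphs and the unstable homology of $\mathrm{Mod}(g,s)$, $\mathrm{Out}(F_n)$ and $\mathrm{Aut}(F_n)$},
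J.\ Topol.\ 6 (2013), 119--153.

\bibitem{es}
N.~Enomoto, T.~Satoh,
\textit{New series in the Johnson cokernels of the mapping class groups of surfaces},
Algebr.\ Geom.\ Topol.\ 14 (2014), 627--669.

\bibitem{enriquez}
B.~Enriquez,
\textit{Elliptic associators},
Selecta Math.\ 20 (2014), 491--584.

\bibitem{gvw}
M.~Grego, T.~V\'itek, T.~Willwacher,
\textit{The homology of $\mathrm{Out}(F_8)$ and $\mathrm{Aut}(F_7)$},
arXiv:2609.30872.

\bibitem{haint}
R.~Hain,
\textit{Infinitesimal presentations of the Torelli groups},
J.\ Amer.\ Math.\ Soc.\ 10 (1997), 597--651.

\bibitem{hain}
R.~Hain,
\textit{Johnson homomorphisms},
EMS Surv.\ Math.\ Sci.\ 7 (2020), 33--116.

\bibitem{hma}
R.~Hain, M.~Matsumoto,
\textit{Universal mixed elliptic motives},
J.\ Inst.\ Math.\ Jussieu 19 (2020), 663--766.

\bibitem{hv}
A.~Hatcher, K.~Vogtmann,
\textit{Rational homology of $\mathrm{Aut}(F_n)$},
Math.\ Res.\ Lett.\ 5 (1998), 759--780.

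\bibitem{in}
Y.~Ihara, H.~Nakamura,
\textit{On deformation of maximally degenerate stable marked curves and Oda's problem},
J.\ Reine Angew.\ Math.\ 487 (1997), 125--151.

\bibitem{kontsevich}
M.~Kontsevich,
\textit{Formal (non)commutative symplectic geometry},
The Gel'fand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem{levine}
J.~Levine,
\textit{Addendum and correction to: Homology cylinders: an enlargement of the mapping class group},
Algebr.\ Geom.\ Topol.\ 2 (2002), 1197--1204.

\bibitem{matsumoto}
M.~Matsumoto,
\textit{Galois representations on profinite braid groups on curves},
J.\ Reine Angew.\ Math.\ 474 (1996), 169--219.

\bibitem{morita89}
S.~Morita,
\textit{Casson's invariant for homology $3$-spheres and characteristic classes of surface bundles I},
Topology 28 (1989), 305--323.

\bibitem{morita93}
S.~Morita,
\textit{Abelian quotients of subgroups of the mapping class group of surfaces},
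Duke Math.\ J.\ 70 (1993), 699--726.

\bibitem{morita06}
S.~Morita,
\textit{Cohomological structure of the mapping class group and beyond},
Problems on mapping class groups and related topics, Proc.\ Sympos.\ Pure Math.\ 74, Amer.\ Math.\ Soc., 2006, 329--354.

\bibitem{mss4}
S.~Morita, T.~Sakasai, M.~Suzuki,
\textit{Structure of symplectic invariant Lie subalgebras of symplectic derivation Lie algebras},
Adv.\ Math.\ 282 (2015), 291--334.

\bibitem{mssa}
S.~Morita, T.~Sakasai, M.~Suzuki,
\textit{An abelian quotient of the symplectic derivation Lie algebra of the free Lie algebra},
Exp.\ Math.\ 27 (2018), 302--315.

\bibitem{mss}
S.~Morita, T.~Sakasai, M.~Suzuki,
\textit{The first Galois obstruction in the Johnson cokernel},
arXiv:2608.17673.

\bibitem{NW}
F.~Naef, T.~Willwacher,
\textit{The Johnson homomorphism, embedding calculus and graph complexes},
arXiv:2602.09915.

\bibitem{nakamura}
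H.~Nakamura,
\textit{Coupling of universal monodromy representations of Galois-Teichm\"uller modular groups},
Math.\ Ann.\ 304 (1996), 99--119.

\bibitem{nakamura99}
H.~Nakamura,
\textit{Tangential base points and Eisenstein power series},
Aspects of Galois theory, London Math.\ Soc.\ Lecture Note Ser.\ 256, Cambridge Univ.\ Press, 1999, 202--217.

\bibitem{ohashi}
R.~Ohashi,
\textit{The rational homology group of $\mathrm{Out}(F_n)$ for $n\leq6$},
Experiment.\ Math.\ 17 (2008), 167--179.

\bibitem{takao}
N.~Takao,
\textit{Braid monodromies on proper curves and pro-$\ell$ Galois representations},
J.\ Inst.\ Math.\ Jussieu 11 (2012), 161--181.

\end{thebibliography}

\end{document}
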